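\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=28mm]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}{Proposition}[section]
\newtheorem{lem}{Lemma}[section]
\theoremstyle{definition}
\newtheorem{rem}{Remark}[section]
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\X}{\mathcal{X}}
\newcommand{\eps}{\varepsilon}
\DeclareMathOperator{\curl}{curl}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\re}{Re}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title[Normalized solutions with arbitrary mass]{Normalized solutions to the Chern-Simons-Schr\"odinger system with arbitrary mass}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We minimize the Chern-Simons-Schr\"odinger energy with a mass subcritical power $2<p<4$ over complex-valued functions of prescribed mass $c$, without symmetry assumptions. Gou and Zhang proved that minimizing sequences are compact up to translations for small $c$, and left the remaining masses open. For $2<p\le 7/2$ we prove compactness for every $c>0$. For $7/2<p<4$ we prove it outside a compact, nowhere dense and possibly empty set of masses, which lies in an explicit subinterval of $(8\pi,\infty)$. Existence of minimizers and orbital stability follow. The proof has two parts. Two minimizers of equal positive frequency always bind, by a tunnelling effect. Minimizers of zero frequency are handled by an isoperimetric bound for the gauge field, which controls the cost of removing mass from them.

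\medskip
\noindent{\it Keywords:} Chern-Simons-Schr\"odinger system; Normalized solutions; Strict subadditivity; Orbital stability.

\smallskip
\noindent{\it MSC:} 35J20, 35Q55, 35B35, 35B40.
\end{abstract}

\maketitle

\section{Introduction}

The Chern-Simons-Schr\"odinger system
\begin{equation}\label{sys}
\left\{
\begin{aligned}
&iD_t\varphi+(D_1D_1+D_2D_2)\varphi=-\lambda|\varphi|^{p-2}\varphi,\\
&\partial_tA_1-\partial_1A_0=-\im(\bar\varphi D_2\varphi),\qquad \partial_tA_2-\partial_2A_0=\im(\bar\varphi D_1\varphi),\\
&\partial_1A_2-\partial_2A_1=-\tfrac12|\varphi|^2
\end{aligned}\right.
\end{equation}
goes back to Jackiw and Pi \cite{JP}. It models planar matter which generates a magnetic field proportional to its own density. Here $\varphi:\R\times\R^2\to\mathbb C$, $D_t=\partial_t+iA_0$, $D_j=\partial_j+iA_j$ and $\lambda>0$. We assume $2<p<4$ throughout.

Write $x^\perp=(-x_2,x_1)$, $\nabla^\perp=(-\partial_2,\partial_1)$ and $D=\nabla+iA$. In the Coulomb gauge, a standing wave $\varphi=e^{i\alpha t}u(x)$ of frequency $\alpha$ solves
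\begin{equation}\label{stat}
\begin{gathered}
-D\cdot Du+A_0u+\alpha u=\lambda|u|^{p-2}u,\qquad \nabla^\perp A_0=\im(\bar uDu),\\
A=A(u):=-\frac1{4\pi}\frac{x^\perp}{|x|^2}*|u|^2,
\end{gathered}
\end{equation}
with $A_0\to0$ at infinity. A normalized solution is a solution lying on
$S(c):=\{u\in H^1(\R^2;\mathbb C):\|u\|_2^2=c\}$ for a given $c>0$. The ground states are the minimizers for
\begin{equation}\label{gmin}
m(c):=\inf_{u\in S(c)}E(u),\qquad E(u):=\frac12\int_{\R^2}|Du|^2\,dx-\frac\lambda p\int_{\R^2}|u|^p\,dx .
\end{equation}

Gou and Zhang \cite[Theorem 1.1]{GZ} proved that all minimizing sequences for \eqref{gmin} are compact up to translations if $c$ is smaller than an unspecified constant. Their argument follows \cite{CDSS} and uses the limit $c\to0$, in which the gauge field disappears. For other masses they left open both compactness and the existence of a minimizer \cite[Remark 1.2]{GZ}. Among real radial functions, Byeon, Huh and Seok \cite{BHS} had found normalized solutions for all $c$ when $p\le3$, and for small $c$ when $3<p<4$. That class has a compact embedding and excludes vortices, so their result does not decide \eqref{gmin}. Supercritical nonlinearities are treated in \cite{GZ,LL,SS}. At the endpoint $p=4$, $\lambda=1$, Ataei, Lundholm and Nguyen \cite{ALN} showed that \eqref{gmin} is attained exactly when $c\in8\pi\mathbb N$. Existence can therefore depend on the mass in a delicate way.

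\medskip
\noindent{\bf Statement of main results.}
Our first theorem removes every restriction on the mass when $p\le7/2$.

\begin{thm}\label{main}
Let $2<p\le 7/2$ and $\lambda>0$. Then
\[
m(c_1+c_2)<m(c_1)+m(c_2)\qquad\text{for all }c_1,c_2>0 .
\]
For every $c>0$, each minimizing sequence for \eqref{gmin} has a subsequence which, after translations, converges in $H^1(\R^2)$ to a minimizer.
\end{thm}

For the other exponents we introduce the set of exceptional masses
\[
\X:=\{c>0:\ m(c)=m(c')+m(c-c')\text{ for some }0<c'<c\}.
\]

\begin{thm}\label{main2}
Let $7/2<p<4$ and $\lambda>0$. All minimizing sequences for \eqref{gmin} are compact in $H^1(\R^2)$ up to translations if and only if $c\notin\X$. The set $\X$ is compact and nowhere dense, $m(\X)$ has Lebesgue measure zero, and
\[
\X\subset\Big[\frac{16\pi}{p-2},\ \Big(\frac{1728\pi}{4-p}\Big)^3\Big].
\]
In particular, minimizers exist for an open dense set of masses, which contains $(0,8\pi]$ and all large masses.
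\end{thm}

\begin{rem}
We do not know whether $\X$ is empty for $7/2<p<4$. Proposition \ref{struct} identifies the only possible obstruction: a splitting into finitely many minimizers which all have frequency zero.
\end{rem}

The usual scaling proof of strict subadditivity fails here, because multiplying $u$ by a constant changes its flux. We argue by contradiction instead. If $\X\ne\emptyset$, there are minimizers $u_j\in S(c_j)$, $j=1,2$, with $m(c_1+c_2)=m(c_1)+m(c_2)$. They have a common frequency $\alpha\ge0$.

If $\alpha>0$, we place them far apart, in gauges whose vector potentials are very small in the region between them. The leading interaction is then linear in each of the two tails. A unique continuation argument shows that it is nonzero for suitable orientations, and the relative phase makes it negative. Exponentially small interactions were used to prove binding in \cite{GLN}, and relative orientations were exploited for Skyrmions in \cite{MSS}.

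If $\alpha=0$, exponential decay is not available. We show that removing a mass $\delta$ from $u_j$ costs at most an explicit multiple of $\delta^2$, whatever the size of $c_j$. For $p\le7/2$, taking $8\pi/3$ from each minimizer and forming a third lump lowers the energy. The key estimate, Lemma \ref{iso}, is a weighted version of Saint-Venant's torsion inequality. We prove it by the classical level set method, see \cite{Ta}, and \cite{FH} for its use with magnetic potentials.

The argument of Cazenave and Lions \cite{CL} turns compactness into stability. Let $G(c)$ be the set of minimizers for \eqref{gmin}. For the existence of global $H^1$ solutions of \eqref{sys} conserving mass and energy, see \cite[Lemma 6.1 and Theorem 1.7]{GZ}.

\begin{thm}\label{stable}
Let $c>0$, and assume $c\notin\X$ if $p>7/2$. For every $\eps>0$ there is $\delta>0$ with the following property. If $\varphi\in C([0,\infty);H^1)$ solves \eqref{sys} in the Coulomb gauge, conserves mass and energy, and $\operatorname{dist}_{H^1}(\varphi(0),G(c))\le\delta$, then $\operatorname{dist}_{H^1}(\varphi(t),G(c))\le\eps$ for all $t\ge0$.
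\end{thm}

If one asks only for a normalized solution, no mass has to be excluded. This follows quickly from the vortex ansatz of \cite{BHS1,JPR}.

\begin{prop}\label{vortex}
For all $2<p<4$, $c>0$ and integers $n\ge c/4\pi$, the system \eqref{stat} has a solution $f(r)e^{in\theta}\in S(c)$ for some $\alpha\in\R$.
\end{prop}

\noindent{\bf Structure of the paper.}
Section \ref{pre} collects basic facts about \eqref{gmin}. Sections \ref{pos} and \ref{zero} treat minimizers of positive and of zero frequency. The main results are proved in Section \ref{proofs}. The Appendix contains the unique continuation argument.

\medskip
\noindent{\bf Notation.}
Integrals without a domain are over $\R^2$, $\|\cdot\|_t$ is the $L^t$ norm, $(r,\theta)$ are polar coordinates and $\curl a=\partial_1a_2-\partial_2a_1$. We put $m(0)=0$ and
\[
\sigma=\frac{p-2}2\in(0,1),\quad \rho=|u|^2,\quad J=\im(\bar uDu),\quad K(u)=\int|Du|^2,\quad P(u)=\int|u|^p .
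\]
A \emph{minimizer} is an element of $G(c)$ for some $c>0$.

\section{Preliminary Results}\label{pre}

The scaling $u_t(x)=tu(tx)$ preserves the mass, and $K(u_t)=t^2K(u)$, $P(u_t)=t^{2\sigma}P(u)$. Changing $\lambda$ therefore only rescales the problem, and leaves $\X$ unchanged. From now on we take $\lambda=p/(4\sigma)$, so that
\[
E=\frac12K-\frac1{4\sigma}P .
\]
This functional is $C^1$ on $H^1$, Lipschitz on bounded sets, and invariant under translations, rotations and constant phases. We use the Hardy-Littlewood-Sobolev, diamagnetic and Bogomolny inequalities
\begin{equation}\label{basic}
\|A(u)\|_4\le C\|u\|_{8/3}^2,\qquad K(u)\ge\int|\nabla|u||^2,\qquad K(u)\ge\frac12\int|u|^4 ,
\end{equation}
see \cite[Sections 2 and 4]{GZ}. We also use the formula
\begin{equation}\label{ibp}
\int a\cdot\nabla^\perp\zeta=-\int\zeta\curl a\qquad\text{if }\zeta\in L^2,\ \nabla\zeta\in L^1,\ a\in L^\infty,\ \curl a\in L^2 .
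\end{equation}
For compactly supported $\zeta$ it follows by mollification. In general, a cut-off at scale $L$ produces an error of at most $C\|a\|_\infty\|\zeta\|_{L^2(|x|>L)}$, which tends to zero.

It will be convenient to build test functions in other gauges. A pair $(v,a)$ is \emph{admissible} if $v\in H^1$, $a\in L^2_{loc}(\R^2;\R^2)$, $av\in L^2$ and $\curl a=-\frac12|v|^2$. We set
\[
K(v,a)=\int|(\nabla+ia)v|^2,\qquad E(v,a)=\frac12K(v,a)-\frac1{4\sigma}P(v).
\]

\begin{lem}\label{gauge}
If $(v,a)$ is admissible, there is $\tilde v\in H^1$ with $|\tilde v|=|v|$ and $K(\tilde v)=K(v,a)$. Hence $E(v,a)\ge m(\|v\|_2^2)$ and $K(v,a)\ge\frac12\|v\|_4^4$.
\end{lem}

\begin{proof}
We have $a-A(v)=\nabla\zeta$ with $\zeta\in H^1_{loc}$, and $v\nabla\zeta\in L^2$. Take $\tilde v=e^{i\zeta}v$.
\end{proof}

The next two lemmas are essentially contained in \cite[Sections 2 and 3]{GZ}. We include short proofs.

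\begin{lem}\label{mprop}
The set $\{u:\|u\|_2^2\le c,\ E(u)\le0\}$ is bounded in $H^1$. The function $m$ is continuous and subadditive on $[0,\infty)$. On $(0,\infty)$ it is negative, strictly decreasing and locally Lipschitz. If $c\in\X$, some minimizing sequence at mass $c$ is not compact up to translations.
\end{lem}

\begin{proof}
On the given set, \eqref{basic} and H\"older's inequality give $2\sigma K\le P\le c^{1-\sigma}(2K)^\sigma$. Thus $K+P\le Cc$. By \eqref{basic}, $|u|$ is bounded in $H^1$, so $A(u)u$ is bounded in $L^2$, and so is $\nabla u$. Since $E(u_t)<0$ for small $t$, we get $-Cc\le m(c)<0$. Replacing an almost minimizer $u$ by $\sqrt\tau u$ gives the Lipschitz property.

Let $v_1,v_2\in C_c^\infty$ be supported in $\{x_1<0\}$ and $\{x_1>0\}$ respectively. Put $v=v_1+v_2$ and $a=(0,-\frac12\int_0^{x_1}|v(y,x_2)|^2dy)$. Then $(v,a)$ is admissible and $E(v,a)=E(v_1)+E(v_2)$. By density and translation invariance, $m$ is subadditive. Being negative, it is strictly decreasing. If $c\in\X$, moving the two supports apart gives a noncompact minimizing sequence.
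\end{proof}

\begin{lem}\label{split}
After translations and extraction, a minimizing sequence at mass $c>0$ converges weakly to some $u\in G(c_1)$, where $0<c_1\le c$ and $m(c)=m(c_1)+m(c-c_1)$. If $c_1=c$, the convergence is strong in $H^1$.
\end{lem}

\begin{proof}
The sequence $(u_n)$ is bounded, and $\liminf P(u_n)>0$ because $m(c)<0$. By the vanishing lemma \cite[Lemma I.1]{Li} we may assume $u_n\rightharpoonup u\ne0$. Put $z_n=u_n-u$. Then $\bar uz_n\to0$ in $L^{4/3}$, so $A(u_n)-A(u)-A(z_n)\to0$ in $L^4$. Both $z_n$ and $A(z_n)$ are bounded in $L^4$ and tend to zero in $L^4_{loc}$. Hence $A(u)z_n$ and $A(z_n)u$ tend to zero in $L^2$, and $(\nabla+iA(z_n))z_n\rightharpoonup0$. It follows that
\begin{equation}\label{BL}
K(u_n)=K(u)+K(z_n)+o(1).
\end{equation}
The mass and $P$ split in the same way, by the Br\'ezis-Lieb lemma. Thus
\[
m(c)=E(u)+\lim E(z_n)\ge m(c_1)+m(c-c_1)\ge m(c),
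\]
and equality holds throughout. If $c_1=c$, then $z_n\to0$ in $L^t$ for $2\le t<\infty$ and $K(z_n)\to0$. Therefore $z_n\to0$ in $H^1$.
\end{proof}

\begin{lem}\label{EL}
Let $u\in G(c)$. Then $u$ solves \eqref{stat} with a frequency $\alpha\ge0$, and $u\in W^{2,t}$ for $2\le t<\infty$. The field $A$ is bounded and $C^2$, and $A_0\in L^2$ is continuous and tends to zero at infinity. Moreover
\begin{gather}
\int\rho^2\le 2K(u)=\int\rho^{1+\sigma}\le c,\label{poh}\\
\frac{d}{d\tau}E(\sqrt\tau u)\Big|_{\tau=1}=-\frac{\alpha c}2,\qquad 2\int a\cdot J=\int A_0\rho=\frac{K(u)}\sigma-\alpha c\label{cur}
\end{gather}
for every bounded $a$ with $\curl a=-\rho/2$.
\end{lem}

\begin{proof}
The Euler-Lagrange equation is the first equation in \eqref{stat}, with
\[
A_0(x)=\frac1{2\pi}\int\frac{(x-y)^\perp\cdot J(y)}{|x-y|^2}\,dy .
\]
Since $\rho\in L^1\cap L^3$, the field $A$ is bounded. Since $J\in L^t$ for $1\le t<2$, we have $A_0\in L^t$ for $2<t<\infty$. The equation gives $u\in H^2$ and then $u\in W^{2,t}$. Thus $\rho\in C^{1,1/2}$ and $A\in C^2$. Also $J\in L^1\cap L^\infty$, so $A_0$ is continuous and vanishes at infinity. Multiplying the equation by $\bar u$ and taking imaginary parts gives $\dv J=0$. Hence $J=\nabla^\perp A_0$, and $A_0\in L^2$ by Sobolev's inequality.

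Differentiating $E(u_t)$ at $t=1$ gives $2K=P$. With \eqref{basic} and $P\le c^{1-\sigma}(\int\rho^2)^\sigma$ this yields \eqref{poh}. Testing the equation with $u$ gives the first identity in \eqref{cur}, as well as $K+\int A_0\rho+\alpha c=\lambda P=(1+1/\sigma)K$. Together with \eqref{ibp} this proves the rest of \eqref{cur}. Finally $E(\sqrt\tau u)\ge m(\tau c)>E(u)$ for $\tau<1$, so $\alpha\ge0$.
\end{proof}

\section{The positive frequency case}\label{pos}

The aim of this section is the following binding inequality, valid for all $2<p<4$.

\begin{prop}\label{bind}
If $u_1\in G(c_1)$ and $u_2\in G(c_2)$ have the same frequency $\alpha=\kappa^2$, $\kappa>0$, then $m(c_1+c_2)<m(c_1)+m(c_2)$.
\end{prop}

In this section and the Appendix, an estimate containing $\mu$ is asserted for every $\mu\in(0,\kappa)$, with a constant depending on $\mu$. Polynomial factors can thus be absorbed.

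Let $u\in G(c)$ have frequency $\kappa^2>0$. Kato's inequality gives $\Delta|u|\ge\mu^2|u|$ outside a large ball. By comparison with $e^{-\mu|x|}$, interior elliptic estimates and $|\nabla A_0|=|J|$,
\begin{equation}\label{decay}
|u|+|\nabla u|\le Ce^{-\mu|x|},\qquad |A_0|\le Ce^{-2\mu|x|}.
\end{equation}
We express $u$ in two further gauges.

\emph{The radial gauge.} Put $\nu=c/4\pi$ and $k(r,\theta)=\frac12\int_r^\infty\rho(s,\theta)s\,ds$. The mean of $k(0,\cdot)$ is $\nu$. Therefore
\[
\zeta(r,\theta)=\int_0^rA(s,\theta)\cdot e_r\,ds+\int_0^\theta(\nu-k(0,\theta'))\,d\theta'
\]
is a single-valued $C^2$ function on $\R^2\setminus\{0\}$. From $\curl A=-\rho/2$ we get $A=\nabla\zeta+(k-\nu)\nabla\theta$. We write
\[
w=e^{i\zeta}u=\sum_{n\in\mathbb Z}w_n(r)e^{in\theta}.
\]
The following lemma is proved in the Appendix.

\begin{lem}\label{far}
There are $n\in\mathbb Z$ and $\gamma\in\mathbb C\setminus\{0\}$ such that, as $r\to\infty$,
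\[
w_n(r)=(\gamma+o(1))\,r^{-1/2}e^{-\kappa r},\qquad w_n'(r)=(-\kappa\gamma+o(1))\,r^{-1/2}e^{-\kappa r}.
\]
\end{lem}

\emph{The axial gauge.} For an angle $\omega$, consider the minimizer $u^\omega(r,\theta)=u(r,\theta+\omega)$. Let $U^\omega$ be its gauge transform with the bounded $C^1$ potential
\[
a^\omega(x)=\Big(0,\ \frac12\int_{x_1}^\infty|u^\omega(y,x_2)|^2dy\Big).
\]
It is defined up to a constant phase. All the estimates below are uniform in $\omega$. We have $|U^\omega|+|\nabla U^\omega|\le Ce^{-\mu|x|}$ on $\R^2$. On the half-plane $\Pi=\{x_1\ge1\}$, \eqref{decay} and the equation give
\begin{equation}\label{half}
|a^\omega|+|\dv a^\omega|\le Ce^{-2\mu|x|},\qquad |(-\Delta+\kappa^2)U^\omega|\le Ce^{-(p-1)\mu|x|}.
\end{equation}
On $\Pi$ we take $|\theta|<\pi/2$ and define $W^\omega=e^{-i\nu\theta}w(r,\theta+\omega)$. This is a gauge transform of $u^\omega$ on $\Pi$, with potential $k(r,\theta+\omega)\nabla\theta=O(e^{-2\mu|x|})$. Hence $U^\omega=e^{i\xi}W^\omega$ with $|\nabla\xi|\le Ce^{-2\mu|x|}$. We fix the phase of $U^\omega$ so that $\xi\to0$ at infinity in $\Pi$. Then
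\begin{equation}\label{UW}
|U^\omega-W^\omega|+|\nabla(U^\omega-W^\omega)|\le Ce^{-3\mu|x|}\qquad\text{on }\Pi .
\end{equation}

We apply these constructions to $u_1$ and $u_2$. Their interaction will be given by the form
\[
I_R(U,V)=\int_\R\Big(\partial_1U(R,y)\,\overline{V(R,-y)}+U(R,y)\,\overline{\partial_1V(R,-y)}\Big)dy .
\]

\begin{lem}\label{inter}
There is $d>0$ such that for every large $R$ one can find $\omega_1,\omega_2$ with
\[
|I_R(U_1^{\omega_1},U_2^{\omega_2})|\ge d\,R^{-1/2}e^{-2\kappa R}.
\]
\end{lem}

\begin{proof}
By \eqref{UW} we may replace $U_j^{\omega_j}$ by $W_j^{\omega_j}$, with an error $O(e^{-4\mu R})$. Let $n_j,\gamma_j$ be given by Lemma \ref{far}. The mean of $e^{-in_1\omega_1+in_2\omega_2}I_R(W_1^{\omega_1},W_2^{\omega_2})$ over both angles equals $I_R(Z_1,Z_2)$, where $Z_j=w_{j,n_j}(r)e^{i(n_j-\nu_j)\theta}$.

Substitute $y=\sqrt R\,t$. For fixed $t$ we have $\theta\to0$ and $r-R\to t^2/2$ as $R\to\infty$. Moreover $r-R\ge\sqrt{1+t^2}-1$ for $R\ge1$. By dominated convergence,
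\[
R^{1/2}e^{2\kappa R}I_R(Z_1,Z_2)\to-2\kappa\gamma_1\bar\gamma_2\int_\R e^{-\kappa t^2}dt\ne0 .
\]
The maximum of the modulus of a function is at least the modulus of its mean, and the lemma follows.
\end{proof}

\begin{proof}[Proof of Proposition \ref{bind}]
{\bf Step 1:} {\it The test pair.} Take $R$ large and the angles from Lemma \ref{inter}. Write $(U_j,a_j)$ for the corresponding pairs in the axial gauge. For a phase $\vartheta$ to be chosen, set
\begin{align*}
V_1(x)&=U_1(x+Re_1),& a^1(x)&=a_1(x+Re_1),& r_1&=|x+Re_1|,\\
V_2(x)&=e^{i\vartheta}U_2(Re_1-x),& a^2(x)&=-a_2(Re_1-x),& r_2&=|x-Re_1|.
\end{align*}
Each $(V_j,a^j)$ is admissible, with mass $c_j$ and energy $m(c_j)$. Fix a smooth $\chi:\R\to[0,1]$ equal to $1$ on $(-\infty,-1]$ and to $0$ on $[0,\infty)$. Put $\chi_1=\chi(x_1-R/2)$, $\chi_2=\chi(-x_1-R/2)$ and
\[
v=\chi_1V_1+\chi_2V_2,\qquad a=a^1+a^2+\Big(\frac12\int_{-\infty}^{x_2}\big(|v|^2-|V_1|^2-|V_2|^2\big)(x_1,y)\,dy,\ 0\Big).
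\]
The pair $(v,a)$ is admissible.

Let $H_1=\{x_1<0\}$, $H_2=\{x_1>0\}$ and $\Sigma=\{|x_1|\le R/2\}$. We have $r_1+r_2\ge2R$ everywhere and $r_1,r_2\ge R/2$ on $\Sigma$. In the identity
\[
|v|^2-|V_1|^2-|V_2|^2=2\chi_1\chi_2\re(V_1\bar V_2)-\sum_j(1-\chi_j^2)|V_j|^2,
\]
the first term is supported in $\Sigma$, and the $j$-th term of the sum in $\{r_j\ge3R/2-1\}$. Together with \eqref{half}, this gives
\begin{gather}
\|v\|_2^2=c_1+c_2+O(e^{-2\mu R}),\label{massv}\\
|a-a^j|\le Ce^{-2\mu R}\ \text{ on }H_j\cap\Sigma,\qquad |a-a^j|\le Ce^{-3\mu R}\ \text{ on }H_j\setminus\Sigma .\label{adiff}
\end{gather}

{\bf Step 2:} {\it The nonlinear terms.} We decompose the action as
\[
\mathcal S(v,a):=E(v,a)+\frac{\kappa^2}2\|v\|_2^2=\mathcal Q(v)+\int\mathcal N(v,a),
\]
where
\[
\mathcal Q(v)=\frac12\int|\nabla v|^2+\kappa^2|v|^2,\qquad \mathcal N(v,a)=a\cdot\im(\bar v\nabla v)+\frac12|a|^2|v|^2-\frac\lambda p|v|^p .
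\]
Since $\|v\|_{H^1(\Sigma)}^2=O(e^{-\mu R})$, \eqref{adiff} implies
\[
\int_{H_1}|\mathcal N(v,a)-\mathcal N(v,a^1)|=O(e^{-3\mu R}).
\]
On $H_1$ we have $r_1\le r_2$, and $v-V_1=\chi_2V_2$ vanishes outside $\Sigma$. By \eqref{half},
\begin{equation}\label{overlap}
\int_{H_1}|\mathcal N(v,a^1)-\mathcal N(V_1,a^1)|\le C\int_{H_1\cap\Sigma}e^{-(p-1)\mu r_1-\mu r_2}=O(e^{-(2+\sigma)\mu R}).
\end{equation}
Also $\int_{H_1}|\mathcal N(V_2,a^2)|=O(e^{-p\mu R})$. The same bounds hold on $H_2$ with the indices exchanged. As $2+\sigma<\min\{3,p\}$,
\[
\int\mathcal N(v,a)=\sum_j\int\mathcal N(V_j,a^j)+O(e^{-(2+\sigma)\mu R}).
\]

{\bf Step 3:} {\it The quadratic terms.} We have $\mathcal Q(\chi_jV_j)=\mathcal Q(V_j)+O(e^{-3\mu R})$. The cross term in $\mathcal Q(v)$ is
\[
\re\int\nabla(\chi_1V_1)\cdot\nabla(\chi_2\bar V_2)+\kappa^2\chi_1\chi_2V_1\bar V_2 .
\]
On $H_j$, where $\chi_j=1$, we integrate by parts so that both derivatives fall on $V_j$. By \eqref{half}, the resulting area integrals are bounded as in \eqref{overlap}. The boundary terms add up to
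\[
\re\int_{\{x_1=0\}}\big(\partial_1V_1\,\bar V_2-V_1\,\partial_1\bar V_2\big)dx_2=\re\big(e^{-i\vartheta}I_R(U_1,U_2)\big).
\]
We choose $\vartheta$ so that this equals $-|I_R(U_1,U_2)|$. Then
\begin{equation}\label{action}
\mathcal S(v,a)\le m(c_1)+m(c_2)+\frac{\kappa^2}2(c_1+c_2)-dR^{-1/2}e^{-2\kappa R}+O(e^{-(2+\sigma)\mu R}).
\end{equation}

{\bf Step 4:} {\it Adjusting the mass.} The pair $(\sqrt\tau v,\tau a)$ is admissible. The function $s(\tau)=\mathcal S(\sqrt\tau v,\tau a)$ has a second derivative which is bounded near $\tau=1$ uniformly in $R$, and
\[
2s'(1)=\int|(\nabla+ia)v|^2+2a\cdot\im\big(\bar v(\nabla+ia)v\big)+\kappa^2|v|^2-\lambda|v|^p .
\]
By \eqref{poh} and \eqref{cur}, this integral vanishes when $(v,a)$ is replaced by $(V_j,a^j)$. On $H_j$ the two pairs differ by $O(e^{-\mu R})$ in $H^1\times L^\infty$. On the other half-plane, $V_j$ has $H^1$ norm $O(e^{-\mu R})$. Hence $s'(1)=O(e^{-\mu R})$.

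Take $\tau=(c_1+c_2)/\|v\|_2^2$. By \eqref{massv}, $s(\tau)=s(1)+O(e^{-3\mu R})$. Lemma \ref{gauge} and \eqref{action} give
\[
m(c_1+c_2)\le m(c_1)+m(c_2)-dR^{-1/2}e^{-2\kappa R}+O(e^{-(2+\sigma)\mu R}).
\]
It remains to fix $\mu<\kappa$ with $(2+\sigma)\mu>2\kappa$ and to take $R$ large.
\end{proof}

\section{The zero frequency case}\label{zero}

We now estimate the cost of removing mass from a minimizer $u$. The first bound involves the size of the vector potential in the best gauge,
\[
B:=\inf\Big\{\int\rho\,|A+\nabla\chi|^2:\ \chi\in C_c^\infty(\R^2;\R)\Big\}.
\]

\begin{lem}\label{iso}
For every minimizer,
\[
B\le\frac1{32\pi}\iint\rho(x)\rho(y)\max\{\rho(x),\rho(y)\}\,dx\,dy .
\]
\end{lem}

\begin{proof}
In $L^2(\rho\,dx;\R^2)$, let $\tilde A$ be the projection of $A$ onto the orthogonal complement of $\{\nabla\chi:\chi\in C_c^\infty\}$. Then $B=\int\rho|\tilde A|^2=\int\rho\tilde A\cdot A$. The field $\rho\tilde A$ lies in $L^1\cap L^2$ and is divergence free, so $\rho\tilde A=\nabla^\perp\zeta$. By Sobolev's inequality we may take $\zeta\in L^2$. Formula \eqref{ibp} gives $2B=\int\rho\zeta$.

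Put $z=|\zeta|$ and $M(t)=\int_{\{z>t\}}\rho^2$. By the Cauchy-Schwarz and isoperimetric inequalities,
\[
\int_{\{z>t\}}\rho\le M(t)^{1/2}|\{z>t\}|^{1/2}\le\frac{M(t)^{1/2}}{\sqrt{4\pi}}\operatorname{Per}\{z>t\}\qquad\text{for a.e. }t>0 .
\]
We integrate in $t$, and use the coarea formula and $|\nabla z|=\rho|\tilde A|$. This gives
\[
2B\le\frac1{\sqrt{4\pi}}\int M(z)^{1/2}\rho|\tilde A|\le\frac{B^{1/2}}{\sqrt{4\pi}}\Big(\int\rho M(z)\Big)^{1/2}.
\]
Hence $16\pi B\le\iint_{\{z(y)>z(x)\}}\rho(x)\rho(y)^2$. Bound one factor $\rho(y)$ by $\max\{\rho(x),\rho(y)\}$. The integrand is then symmetric, so the region $\{z(y)>z(x)\}$ carries at most half of its integral.
\end{proof}

\begin{lem}\label{Bbound}
For $u\in G(c)$ we have
\[
B\le\frac c{16\pi}\int\rho^2\quad\text{and}\quad B\le\frac{\beta c^2}{32\pi},\qquad\text{where }\ \beta:=\begin{cases}100/81&\text{if }2/3\le\sigma\le3/4,\\ 2&\text{otherwise.}\end{cases}
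\]
\end{lem}

\begin{proof}
Bounding the maximum in Lemma \ref{iso} by the sum gives the first inequality. By \eqref{poh}, the second one follows with $\beta=2$.

Let $y:(0,1)\to(0,\infty)$ be the nondecreasing rearrangement of $\rho$ with respect to the probability measure $\rho\,dx/c$. The double integral in Lemma \ref{iso} equals $c^2\int_0^12t\,y(t)\,dt$, and \eqref{poh} says that $\int_0^1y\le\int_0^1y^\sigma$. Therefore
\[
\int_0^12t\,y\,dt\le\int_0^1\big(5y^\sigma-(5-2t)y\big)dt\le\Psi(\sigma):=\int_0^1\sup_{Y>0}\big(5Y^\sigma-(5-2t)Y\big)\,dt .
\]
The function $\Psi$ is convex, since $Y^\sigma$ is convex in $\sigma$. Finally,
\[
\Psi(\tfrac23)=\frac{500}{27}\int_0^1\frac{dt}{(5-2t)^2}=\frac{100}{81},\qquad
\Psi(\tfrac34)=\frac{16875}{256}\int_0^1\frac{dt}{(5-2t)^3}=\frac{75}{64}<\frac{100}{81}.\qedhere
\]
\end{proof}

\begin{lem}\label{remove}
If $u\in G(c)$ has frequency zero, then $c\ge4\pi/\sigma$ and
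\begin{equation}\label{cost}
m(c-\delta)\le m(c)+\frac{\beta\delta^2}{64\pi}\qquad\text{for all real }\delta<c .
\end{equation}
\end{lem}

\begin{proof}
Let $\chi\in C_c^\infty$ be real. Put $a=A+\nabla\chi$, $v=e^{-i\chi}u$ and $K=K(u)$. By \eqref{cur}, for every $\tau\in\R$,
\[
q(\tau):=\int|(\nabla+i\tau a)v|^2=K+(\tau-1)\frac K\sigma+(\tau-1)^2\int\rho|a|^2 .
\]
For $\tau>0$, the dilated pair $\big(v(x/\sqrt\tau),\sqrt\tau\,a(x/\sqrt\tau)\big)$ is admissible and has mass $\tau c$. Since $P(u)=2K$, its energy is
\[
\frac{q(\tau)}2-\frac{\tau K}{2\sigma}=m(c)+\frac{(\tau-1)^2}2\int\rho|a|^2 .
\]
Take $\tau=1-\delta/c$, minimize over $\chi$ and apply Lemma \ref{Bbound}. This proves \eqref{cost}.

The pair $(\bar v,a)$ is admissible as well, so $q(-1)=K(\bar v,a)\ge\frac12\int\rho^2$. Minimizing over $\chi$, we find
\[
4B\ge\frac12\int\rho^2+\Big(\frac2\sigma-1\Big)K\ge\frac1\sigma\int\rho^2 .
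\]
The first inequality of Lemma \ref{Bbound} now gives $c\ge4\pi/\sigma$.
\end{proof}

For large $c$ it is cheaper to remove mass only near the edge of the minimizer.

\begin{lem}\label{edge}
If $u\in G(c)$ has frequency zero, then
\[
m(c-\delta)\le m(c)+9\,c^{-1/3}\delta^2\qquad\text{for }0\le\delta\le c^{2/3}/8 .
\]
\end{lem}

\begin{proof}
Put $\ell=c^{1/6}$. Let $L(x_2)=\int_\R\rho\,dx_1$ and $\tilde L(x_1)=\int_\R\rho\,dx_2$. After a rotation by $\pi/2$ we may assume
\[
T:=\int_\R\min\{L,\ell\}\ge\int_\R\min\{\tilde L,\ell\}.
\]
The product set $\{\tilde L>\ell\}\times\{L>\ell\}$ has area at most $(T/\ell)^2$, and its complement carries mass at most $2T$. By \eqref{poh}, and since $c>4\pi>8$,
\[
c\le2T+\frac T\ell\|\rho\|_2\le T(2+c^{1/3})\le2Tc^{1/3}.
\]
Define
\[
N(x)=\int_{x_1}^\infty\rho(y,x_2)\,dy,\qquad g=(1-N/\ell)_+,\qquad t=\int\rho g .
\]
Using $N$ as the variable on each horizontal line, we get $t\ge T/2\ge c^{2/3}/4$. For $j=1,2$ we have $\partial_jN=2\int_{x_1}^\infty|u|\,\partial_j|u|\,dy$, so $|\nabla N|^2\le4N\int_\R|\nabla|u||^2(y,x_2)\,dy$. The same change of variable gives
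\[
\int\rho|\nabla g|^2\le2\int|\nabla|u||^2\le2K(u).
\]

Let $s=\delta/t\le1/2$ and
\[
\eta=(1-sg)^{1/2},\qquad b=\Big(0,\ \frac s2\int_{-\infty}^{x_1}(\rho g)(y,x_2)\,dy\Big).
\]
The pair $(\eta u,A+b)$ is admissible and has mass $c-\delta$. Moreover $|\nabla\eta|^2\le\frac12s^2|\nabla g|^2$ and $|b|\le s\ell g^2/4$. Hence
\begin{equation}\label{etab}
\int\rho|\nabla\eta|^2\le s^2K(u),\qquad \int\rho|b|^2\le\frac{s^2\ell^2t}{16}.
\end{equation}
We expand $K(\eta u,A+b)$ and use the equation \eqref{stat}, with $\alpha=0$, tested with $(\eta^2-1)u$. The term containing $A_0$ cancels, because $2\int b\cdot J=\int A_0(\eta^2-1)\rho$ by \eqref{ibp}. The result is
\begin{align*}
2\big(E(\eta u,A+b)-E(u)\big)&=\int\rho|\nabla\eta|^2+\eta^2\rho|b|^2+2(\eta^2-1)\,b\cdot J\\
&\quad+\lambda\int|u|^p\Big(\eta^2-1-\frac2p(\eta^p-1)\Big).
\end{align*}
The last integrand is nonpositive by convexity, and $|2(\eta^2-1)b\cdot J|\le s^2|Du|^2+\rho|b|^2$. By \eqref{etab} and $K(u)\le c/2$,
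\[
m(c-\delta)-m(c)\le\delta^2\Big(\frac c{2t^2}+\frac{\ell^2}{16t}\Big)\le\Big(8+\frac14\Big)c^{-1/3}\delta^2 .\qedhere
\]
\end{proof}

\section{Compactness and orbital stability}\label{proofs}

We first describe the exceptional masses, for any $2<p<4$.

\begin{prop}\label{struct}
If $c\in\X$, there are $k\ge2$ and minimizers $u_j\in G(c_j)$, $1\le j\le k$, all of frequency zero, such that
\[
c=\sum_{j=1}^kc_j,\qquad m(c)=\sum_{j=1}^km(c_j),\qquad c_j\ge\frac{4\pi}\sigma .
\]
\end{prop}

\begin{proof}
Write $m(c)=m(c')+m(c-c')$. Apply Lemma \ref{split} at the masses $c'$ and $c-c'$, and then repeatedly at the nonzero remaining masses. At each stage, $m(c)$ is the sum of the values of $m$ at the extracted and the remaining masses, and at least two minimizers have been extracted. By subadditivity, any two of them satisfy $m(c_i+c_j)=m(c_i)+m(c_j)$. The function
\[
t\mapsto E\big(\sqrt{1+t/c_i}\,u_i\big)+E\big(\sqrt{1-t/c_j}\,u_j\big)\ \ge\ m(c_i+t)+m(c_j-t)\ \ge\ m(c_i+c_j)
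\]
is thus minimal at $t=0$. By \eqref{cur}, $u_i$ and $u_j$ have the same frequency. It is zero by Lemma \ref{EL} and Proposition \ref{bind}. By Lemma \ref{remove}, each extracted mass is at least $4\pi/\sigma$, so the process stops.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Here $\sigma\le3/4$. By Lemma \ref{split} it suffices to show that $\X=\emptyset$.

Consider $v(x)=(1+|x|^2/16)^{-2}$. With $t=(1+r^2/16)^{-1}$ we have $|A(v)|=\frac4{3r}(1-t^3)$. Direct integration gives
\begin{gather*}
\|v\|_2^2=\frac{16\pi}3,\qquad P(v)=\frac{16\pi}{4\sigma+3},\qquad \int|\nabla v|^2=\frac{4\pi}5,\\
\int|A(v)|^2v^2=\frac{16\pi}9\int_0^1\frac{t^3(1-t^3)^2}{1-t}\,dt=\frac{16\pi}9\cdot\frac{599}{2520}<\frac{17\pi}{40}.
\end{gather*}
Since $v$ is real, $K(v)<49\pi/40$, and so
\[
m\Big(\frac{16\pi}3\Big)<\frac{49\pi}{80}-\frac{4\pi}{\sigma(4\sigma+3)} .
\]

Suppose that $c\in\X$, and decompose it by Proposition \ref{struct}. Take $\delta=8\pi/3$, which is less than $c_1$ and $c_2$. Subadditivity and \eqref{cost} give
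\[
m(c)\le m(c_1-\delta)+m(c_2-\delta)+m(2\delta)+\sum_{j\ge3}m(c_j)\le m(c)+\frac{2\pi\beta}9+m\Big(\frac{16\pi}3\Big).
\]
Therefore
\begin{equation}\label{num}
\frac4{\sigma(4\sigma+3)}<\frac{2\beta}9+\frac{49}{80}.
\end{equation}
If $\sigma<2/3$, the left side exceeds $\frac{18}{17}>1.058$, while the right side is $\frac49+\frac{49}{80}<1.057$. If $2/3\le\sigma\le3/4$, the left side is at least $\frac89>0.888$, while the right side is $\frac{200}{729}+\frac{49}{80}<0.887$. In both cases \eqref{num} is false. Hence $\X=\emptyset$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main2}]
The equivalence follows from Lemmas \ref{mprop} and \ref{split}. Let $c\in\X$ be decomposed as in Proposition \ref{struct}. Then $c\ge8\pi/\sigma=16\pi/(p-2)$.

For the upper bound we may assume $c^{1/3}\ge32\pi$. The Jackiw-Pi soliton $(1+|x|^2/8)^{-1}$ has mass $8\pi$, $K=4\pi/3$ and $P=8\pi/(1+2\sigma)\ge8\pi/3$. Hence
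\[
m(8\pi)\le\frac{2\pi}3\Big(1-\frac1\sigma\Big)\le-\frac\pi3(4-p).
\]
Let $Z=\sum_jc_j^{1/3}\ge c^{1/3}$ and $\delta_j=8\pi c_j^{1/3}/Z$. Then $\sum_j\delta_j=8\pi$ and $\delta_j\le c_j^{1/3}/4\le c_j^{2/3}/8$. By Lemma \ref{edge},
\[
m(c)\le\sum_jm(c_j-\delta_j)+m(8\pi)\le m(c)+\frac{576\pi^2}Z-\frac\pi3(4-p).
\]
Thus $c^{1/3}\le Z\le1728\pi/(4-p)$.

Each $c\in\X$ satisfies $m(c)=m(c_1)+m(c-c_1)$ with $4\pi\le c_1\le c-4\pi$. Since $m$ is continuous, $\X$ is closed. By \eqref{cost}, for small $\delta$ of either sign,
\[
m(c-\delta)\le m(c_1-\delta)+m(c-c_1)\le m(c)+C\delta^2 .
\]
Hence $m'=0$ at every point of $\X$ where $m'$ exists. As $m$ is locally Lipschitz, $|m(\X)|\le\int_\X|m'|=0$. As $m$ is continuous and strictly decreasing, $\X$ contains no interval.
\end{proof}

\begin{proof}[Proof of Theorem \ref{stable}]
Otherwise there are solutions $\varphi_n$ and times $t_n$ with $\operatorname{dist}(\varphi_n(0),G(c))\to0$ and $\operatorname{dist}(\varphi_n(t_n),G(c))>\eps$. By conservation, the mass and energy of $\varphi_n(t_n)$ tend to $c$ and $m(c)$. These functions are bounded in $H^1$ by Lemma \ref{mprop}. After multiplication by constants tending to $1$, they form a minimizing sequence. Since $G(c)$ is translation invariant, this contradicts Theorem \ref{main} or Theorem \ref{main2}.
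\end{proof}

\begin{proof}[Proof of Proposition \ref{vortex}]
Minimize $E$ over the functions $u=f(r)e^{in\theta}\in H^1$ with $\|u\|_2^2\le c$. The infimum is negative. It is attained, by Lemma \ref{mprop}, \eqref{BL} and the compact embedding of radial $H^1$ functions into $L^p$, applied to $|u|$. For a function $u$ attaining it, put $h(r)=\frac1{4\pi}\int_{\{|x|<r\}}\rho\le n$. Then $A\cdot J=-h(n-h)\rho/r^2\le0$, and
\[
\frac d{d\tau}E\big(u(\cdot/\sqrt\tau)\big)\Big|_{\tau=1}=\int A\cdot J-\frac{P(u)}{4\sigma}<0 .
\]
This forces $\|u\|_2^2=c$. By symmetric criticality for the action $u\mapsto e^{-in\omega}u(r,\theta+\omega)$, $u$ is a critical point of $E$ on $S(c)$. It solves \eqref{stat} as in Lemma \ref{EL}.
\end{proof}

\section{Appendix}

We prove Lemma \ref{far} by a weighted energy argument in the manner of Kato \cite{Ka}, applied to each Fourier mode.

\begin{proof}[Proof of Lemma \ref{far}]
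Let $\Lambda=-i\partial_\theta-\nu$. In the radial gauge, the equation reads
\[
-w_{rr}-r^{-1}w_r+r^{-2}(\Lambda+k)^2w+\kappa^2w=(\lambda|u|^{p-2}-A_0)w .
\]
Put $f=\sqrt r\,w$ and $q_n=(n-\nu)^2-\frac14$. The Fourier coefficients of $f$ satisfy
\begin{equation}\label{ode}
f_n''=\Big(\kappa^2+\frac{q_n}{r^2}\Big)f_n+F_n,
\end{equation}
where
\[
F=r^{-2}\big(2k\Lambda f+(k^2-i\partial_\theta k)f\big)+(A_0-\lambda|u|^{p-2})f .
\]
Let $\|\cdot\|$ be the norm of $L^2(S^1,d\theta/2\pi)$, and set $Y(r)^2=\|f\|^2+r^{-2}\|\Lambda f\|^2$. By \eqref{decay} there is $\eps>0$ such that, for every $r_0>0$,
\begin{equation}\label{F}
Y(r)\le Ce^{-\mu r},\qquad \|F(r)\|\le Ce^{-2\eps r}Y(r)\qquad(r\ge r_0),
\end{equation}
with constants depending on $r_0$.

Since $r^{-2}$ is integrable at infinity, the homogeneous version of \eqref{ode} has solutions $y_\pm$ with $y_\pm\sim e^{\pm\kappa r}$ and $y_\pm'\sim\pm\kappa e^{\pm\kappa r}$. Suppose that $e^{sr}F_n\in L^2(1,\infty)$ for some $s>\kappa$. As $f_n$ is bounded, variation of constants from infinity gives
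\begin{equation}\label{voc}
f_n=\gamma_ny_-+O(e^{-sr}),\qquad f_n'=\gamma_ny_-'+O(e^{-sr}),
\end{equation}
where $\gamma_n=\lim e^{\kappa r}f_n(r)$. Such an $s$ exists by \eqref{F}. The lemma follows if some $\gamma_n\ne0$. We assume that all $\gamma_n$ vanish and show that $u=0$.

For $\tau>\kappa$ let $g=e^{\tau r}f_n$ and
\[
\mathcal G_n(r)=r\Big(|g'|^2+\Big(\tau^2-\kappa^2-\frac{q_n}{r^2}\Big)|g|^2\Big).
\]
By \eqref{ode},
\begin{align*}
\mathcal G_n'&=(1+4\tau r)|g'|^2+\Big(\tau^2-\kappa^2+\frac{q_n}{r^2}\Big)|g|^2+2re^{\tau r}\re(\overline{g'}F_n)\\
&\ge\Big(\tau^2-\kappa^2+\frac{q_n}{r^2}\Big)|g|^2-\frac r{4\tau}e^{2\tau r}|F_n|^2 .
\end{align*}
Suppose that $e^{(\tau+\eps)r}\|F\|\in L^2(1,\infty)$. Then $\mathcal G_n\to0$ at infinity for each $n$, by \eqref{voc} with $\gamma_n=0$. Let $r_0$ satisfy $\tau^2-\kappa^2\ge1/(2r_0^2)$. Integrating over $(r_0,\infty)$ and summing over $n$, we obtain
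\begin{equation}\label{carl}
\sum_n\mathcal G_n(r_0)+\int_{r_0}^\infty e^{2\tau r}\Big(\frac{\tau^2-\kappa^2}2\|f\|^2+\frac{\|\Lambda f\|^2}{r^2}\Big)dr\le\frac1{4\tau}\int_{r_0}^\infty re^{2\tau r}\|F\|^2dr .
\end{equation}
The series converges absolutely because $f$ is $C^1$.

Now suppose that $e^{\tau_0r}Y\in L^2(1,\infty)$ for some $\tau_0>\kappa-\eps$. By \eqref{F}, we may apply \eqref{carl} with $\tau=\tau_0+\eps$ and $r_0$ large. It gives $e^{(\tau_0+\eps)r}Y\in L^2(1,\infty)$. Starting from $\tau_0=\kappa-\eps/2$ and iterating, we find that $e^{\tau r}Y\in L^2(1,\infty)$ for every $\tau$.

Finally fix any $r_0>0$. For all large $\tau$, \eqref{carl} holds, and by \eqref{F} its right side is at most the integral on its left side. Hence $\sum_n\mathcal G_n(r_0)\le0$, which implies
\[
(\tau^2-\kappa^2)\|f(r_0)\|^2\le r_0^{-2}\|\Lambda f(r_0)\|^2 .
\]
Letting $\tau\to\infty$ gives $f(r_0)=0$. Since $r_0$ is arbitrary, $u=0$, which contradicts $u\in S(c)$.
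\end{proof}

\end{document}
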